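\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\zero}{\mathcal{Z}}
\DeclareMathOperator{\iso}{Iso}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[An exact criterion for isolated zeros]{An exact criterion for isolated zeros of Brownian motion with variable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that, for one-dimensional Brownian motion $B$, the process $B-f$ can have isolated zeros if $f$ is $\alpha$-H\"older continuous with $\alpha<1/2$, but not if $\alpha=1/2$. We show that a modulus of continuity $\omega$ allows isolated zeros if and only if $\int_0^1 dh/(\sqrt h\,\omega(h))<\infty$. This follows from a criterion valid for every continuous $f$: isolated zeros occur with positive probability if and only if the image under $f$ of the set $\{t:\liminf_{s\to t}|f(s)-f(t)|/|s-t|^{1/2}>0\}$ has positive Lebesgue measure. We also compute all joint intensities of the isolated zeros, and determine for which symmetric Cantor functions $f$ the process $B-f$ can vanish in the Cantor set.
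\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $B$ is a standard Brownian motion on the line and $f\colon[0,\infty)\to\RR$ is a deterministic continuous function. We write $\zero(g)$ for the set of strictly positive zeros of a function $g$, and $\iso(g)$ for the set of isolated points of $\zero(g)$. Antunovi\'c, Burdzy, Peres and Ruscher \cite{ABPR} proved that $\iso(B-f)$ is almost surely empty when $f$ is $1/2$-H\"older continuous. Their main theorem provides, for each $\alpha<1/2$, an $\alpha$-H\"older continuous $f$ for which this set is nonempty with positive probability. We will locate the transition between these two results exactly, and then describe all drifts which produce isolated zeros.

By a \emph{gauge} we mean a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. No other regularity is assumed. Put
\[
D(\omega)=\int_0^1\frac{dh}{\sqrt h\,\omega(h)}.
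\]

\begin{theorem}\label{thm:test}
Let $\omega$ be a gauge.
\begin{itemize}
\item[(i)] If $D(\omega)=\infty$ and $\limsup_{s\to t}|f(s)-f(t)|/\omega(|s-t|)<\infty$ for every $t>0$, then almost surely $B-f$ has no isolated zeros.
\item[(ii)] If $D(\omega)<\infty$, then there is a nondecreasing function $f$, with $f(0)=0$ and $|f(s)-f(t)|\le\omega(|s-t|)$ for all $s\ne t$, such that almost surely $B-f$ has infinitely many isolated zeros.
\end{itemize}
\end{theorem}

For example, a modulus equal to $\sqrt h\,(\log(1/h))^\beta$ near the origin allows isolated zeros if and only if $\beta>1$. Thus the threshold lies above both the law of the iterated logarithm and L\'evy's modulus of continuity.

Theorem \ref{thm:test} will be deduced from a result about an individual drift. Denote Lebesgue measure by $\lambda$, and define the set of \emph{steep points} of $f$ by
\[
S_f=\Big\{t>0:\ \liminf_{s\to t}\frac{|f(s)-f(t)|}{\sqrt{|s-t|}}>0\Big\}.
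\]
We will see that $S_f$ is a countable union of compact sets of Lebesgue measure zero.

\begin{theorem}\label{thm:criterion}
For every continuous $f$, almost surely
\[
\iso(B-f)=\zero(B-f)\cap S_f.
\]
Moreover, $\PP(\iso(B-f)\neq\emptyset)>0$ if and only if $\lambda(f(S_f))>0$.
\end{theorem}

The inclusion $\iso(B-f)\subset S_f$ is due to \cite{ABPR}. It is also shown there that a zero is isolated if it satisfies the condition defining $S_f$ with some exponent smaller than $1/2$. By Theorem \ref{thm:criterion} the exponent $1/2$ itself suffices, with no logarithmic correction. The theorem also shows that a drift which maps null sets to null sets, such as any absolutely continuous function, almost surely produces no isolated zeros.

The isolated zeros can be counted exactly. Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, and define a Borel measure on $(0,\infty)$ by
\[
\mu_f(A)=\int_\RR\#\{t\in A\cap S_f: f(t)=y\}\,dy.
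\]
For nondecreasing $f$ this is the restriction of $df$ to $S_f$.

\begin{theorem}\label{thm:intensity}
For every continuous $f$, every $k\ge1$ and every Borel function $G\ge0$ on $(0,\infty)^k$,
\begin{multline*}
\EE\sum_{\substack{t_1<\dots<t_k\\ t_i\in\iso(B-f)}}G(t_1,\dots,t_k)
=\int_{t_1<\dots<t_k}G(t_1,\dots,t_k)\,p_{t_1}(f(t_1))\\
\times\prod_{i=2}^kp_{t_i-t_{i-1}}\big(f(t_i)-f(t_{i-1})\big)\,\mu_f(dt_1)\cdots\mu_f(dt_k).
\end{multline*}
\end{theorem}

By Theorem 1.4 in \cite{ABPR}, the isolated zeros are confined to a deterministic set of Hausdorff dimension at most $1/2$. The same integral test gives the sharp form of this statement. We write $\HH^\omega$ for the Hausdorff measure with gauge $\omega$.

\begin{theorem}\label{thm:hausdorff}
If $D(\omega)=\infty$, then $\HH^\omega(S_f)=0$ for every continuous $f$. If $D(\omega)<\infty$ and $f$ is as in Theorem \ref{thm:test} (ii), then each deterministic set $A$ with $\HH^\omega(A)=0$ is almost surely disjoint from the infinite set $\iso(B-f)$.
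\end{theorem}

Our examples, like those in \cite{ABPR}, are built from Cantor functions. Given positive numbers $h_n$ with $2h_{n+1}<h_n$, let $C\subset[1,1+h_0]$ be the symmetric Cantor set whose $n$th approximation consists of $2^n$ intervals of length $h_n$, and let $F$ be its Cantor function. The definitions are recalled in Section \ref{sec:cantor}. For these drifts we obtain a complete classification.

\begin{theorem}\label{thm:cantor}
Let $a_n=2^n\sqrt{h_n}$.
\begin{itemize}
\item[(i)] If $\sum_na_n<\infty$, then $\zero(B-F)\cap C$ is nonempty with positive probability. Almost surely it is finite and equal to $\iso(B-F)$.
\item[(ii)] If $\sum_n1/a_n<\infty$, then $\zero(B-F)\cap C$ is nonempty with positive probability, but $\iso(B-F)$ is almost surely empty.
\item[(iii)] If both series diverge, then almost surely $\zero(B-F)\cap C$ and $\iso(B-F)$ are both empty.
\end{itemize}
\end{theorem}

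\subsection{Related results}
For $h_n=\gamma^n$, Theorem 1.3 in \cite{ABPR} says that $B-F$ can vanish in $C$ exactly when $\gamma\ne1/4$; the case $\gamma=1/4$ goes back to Taylor and Watson \cite{TW}. The closest later work is that of Ruscher \cite{Ruscher}, who considered general sequences $(h_n)$ and also discussed isolated zeros for this family. Assuming $h_n-2h_{n+1}\ge\epsilon h_n$, she proved that convergence of either series in Theorem \ref{thm:cantor} yields zeros in $C$ with positive probability. She also gave conditions for the absence of such zeros, which cover $a_n=n$ and $a_n=(\log n)^{-1/2}$, and pointed out that $a_n=1/n$ remained undecided. Part (iii) of Theorem \ref{thm:cantor} settles all the remaining cases.

The effect of the regularity of the drift on hitting probabilities was studied by Peres and Sousi \cite{PS} and, for fractional Brownian motion and moduli with slowly varying corrections, by Erraoui and Hakiki \cite{EH}. Isolated zeros are also related to semipolar sets for the heat equation, which the Brownian graph visits at most countably often. In one space dimension, sets of zero one-dimensional parabolic Hausdorff measure are polar \cite{TW}, and Hansen and Netuka \cite{HN} proved that sets of finite measure are semipolar.

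Our proofs rest on compact null sets for which the square roots of the gap lengths are summable. Conditions of this kind originate with Besicovitch and Taylor \cite{BT}, and appear in the description of sets of critical values by Bates and Norton \cite{BN}. We show that countably many such sets cover $S_f$, and that on each of them Brownian motion agrees with an absolutely continuous function. This lets us count zeros by a change of variables, as in the usual derivation of the Kac--Rice formula for smooth processes; see \cite{AW}.

\section{Isolated zeros -- arbitrary continuous drifts}\label{sec:general}

The length of an interval $J$ is written $|J|$. A \emph{gap} of a compact set $K$ is a bounded component $J=(u_J,v_J)$ of $\RR\setminus K$. We call a nonempty compact set $K\subset(0,\infty)$ \emph{sparse} if
\[
\lambda(K)=0\quad\text{and}\quad\sum_{J\text{ gap of }K}|J|^{1/2}<\infty.
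\]
For a continuous function $g$ and a Borel subset $A$ of its domain put
\[
\nu_g(A)=\int_\RR\#\{t\in A:g(t)=y\}\,dy.
\]
This is a measure without atoms. The value $\nu_g(A)$ depends only on $g|_A$, and vanishes if and only if $\lambda(g(A))=0$. The measure $\mu_f$ is the restriction of $\nu_f$ to $S_f$.

\begin{remark}\label{rem:standard}
Three standard facts will be needed.

(i) Banach's indicatrix theorem \cite{Banach} states that, for continuous $g$, the number $\nu_g([s,t])$ is the total variation of $g$ on $[s,t]$. Hence, if $g$ has bounded variation, $\nu_g$ equals the total variation measure $|dg|$.

(ii) If $G\ge0$ is Borel on a product of Polish spaces, then $x\mapsto\sum_tG(t,x)$ is universally measurable. Indeed, the set where it exceeds a given level is a countable union of projections of Borel sets. This covers all the counting functions below.

(iii) Let $\QQ=\int_\RR\PP_x\,dx$, where $\PP_x$ is the law of Brownian motion started at $x$. This $\sigma$-finite measure is invariant under translations in space, shifts in time, and time reversal on any compact interval. On a time interval $[a,b]$ with $a>0$, the law $\PP$ has the strictly positive density $p_a(B(a))$ with respect to $\QQ$.
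\end{remark}

The first lemma is contained in Proposition 2.2 (ii) and Remark 2.3 of \cite{ABPR}. We recall their argument.

\begin{lemma}\label{lem:necessary}
Almost surely $\iso(B-f)\subset S_f$.
\end{lemma}

\begin{proof}
An isolated zero is the first zero $\tau_q$ in $[q,\infty)$ for some rational $q>0$. Condition on the path up to time $\tau_q=t<\infty$, and suppose that $|f(t+\delta_n)-f(t)|\le\sqrt{\delta_n}$ for some sequence $\delta_n\downarrow0$. By the strong Markov property and Blumenthal's zero-one law, $(B(t+\delta_n)-B(t))/\sqrt{\delta_n}$ is almost surely larger than $1$ infinitely often and smaller than $-1$ infinitely often. Then $t$ is not isolated. So, almost surely, every isolated zero $t$ satisfies $|f(t+h)-f(t)|>\sqrt{|h|}$ for all small $h>0$. By Remark \ref{rem:standard} (iii), reversing time on an interval with positive rational endpoints preserves null events. This gives the same conclusion for $h<0$.
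\end{proof}

Call a nonempty compact set $K$ a \emph{steep piece} of $f$ if there are $c>0$, a sign $\varepsilon\in\{-1,1\}$ and an open interval $U$ with $K\subset U\subset(0,\infty)$, such that
\begin{equation}\label{eq:piece}
\varepsilon\operatorname{sign}(s-t)\,\big(f(s)-f(t)\big)\ge c\sqrt{|s-t|}\qquad\text{for all }t\in K,\ s\in U.
\end{equation}
In this case $K\subset S_f$, and $f$ is strictly monotone on $K$.

\begin{lemma}\label{lem:pieces}
Every steep piece is sparse. The set $S_f$ is the union of a countable set and countably many steep pieces.
\end{lemma}

\begin{proof}
Let $K$ be a steep piece and let $V$ be the diameter of $f(K)$. For points $t_0<\dots<t_k$ of $K$, the increments of $f$ in \eqref{eq:piece} telescope, so
\[
\sum_{i=1}^k\sqrt{t_i-t_{i-1}}\le V/c.
\]
Hence $\sum_J|J|^{1/2}\le V/c$. Moreover, an $h$-separated subset of $K$ has at most $1+V/(c\sqrt h)$ points. Thus $K$ is covered by that many intervals of length $2h$, and $\lambda(K)=0$.

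If $t\in S_f$, then $f-f(t)$ has no zeros in a punctured neighborhood of $t$, so it has a constant sign on each side of $t$. If the two signs agree, $t$ is one of the countably many strict local extrema of $f$. Otherwise the inequality in \eqref{eq:piece} holds at $t$ for some $\varepsilon$, some rational $c$ and some $U$ with rational endpoints. For fixed $\varepsilon$, $c$ and $U$, the set of all such $t$ is relatively closed in $U$. It is therefore a countable union of steep pieces.
\end{proof}

In particular $\mu_f$ is $\sigma$-finite. We next examine Brownian motion on a sparse set. For a gap $J$ let $M_J$ be the oscillation of $B$ on $[u_J,v_J]$. By scaling,
\begin{equation}\label{eq:osc}
\EE M_J=\kappa|J|^{1/2}
\end{equation}
for an absolute constant $\kappa<\infty$.

\begin{lemma}\label{lem:ac}
Let $K$ be sparse. Almost surely the following statements hold.
\begin{itemize}
\item[(i)] We have $\sum_JM_J<\infty$, and $|B(t)-B(s)|\le\sum_{J\subset(s,t)}M_J$ for all $s<t$ in $K$.
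\item[(ii)] There is an absolutely continuous function $b$ on $[\min K,\max K]$ which agrees with $B$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum $\sum_JM_J$ has finite mean by \eqref{eq:osc}. Put $t_0=\min K$ and $\Delta_J=B(v_J)-B(u_J)$. Since $|\Delta_J|\le M_J$, the formula
\[
b(t)=B(t_0)+\int_{t_0}^t\sum_J\frac{\Delta_J}{|J|}\mathbf 1_J(s)\,ds
\]
almost surely defines an absolutely continuous function. Fix $t\in K$ and list the gaps in $(t_0,t)$ as $J_1,J_2,\dots$. The variable $B(t)-B(t_0)-\sum_{i\le n}\Delta_{J_i}$ is centered Gaussian with variance $t-t_0-\sum_{i\le n}|J_i|$. This variance tends to zero because $\lambda(K)=0$, so $B(t)=b(t)$ almost surely. By continuity, almost surely $B=b$ on all of $K$. Both claims follow.
\end{proof}

The next proposition is a Kac--Rice formula on a sparse set. Write $B^t$ for the path $s\mapsto B(t+s)-B(t)$, $s\ge0$.

\begin{proposition}\label{prop:rice}
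Let $K$ be sparse, and suppose that $f$ is monotone on $K$. Fix $0<a<\min K$ and let $W(t)=B(t)-B(a)$ for $t\ge a$. For all nonnegative Borel functions $G$ and $\Phi$ of a time and a path,
\begin{align}
\EE\sum_{t\in\zero(B-f)\cap K}G(t,W)&=\int_K\EE\big[G(t,W)\,p_a(f(t)-W(t))\big]\,\nu_f(dt),\label{eq:rice1}\\
\EE\sum_{t\in\zero(B-f)\cap K}\Phi(t,B^t)&=\int_K\EE[\Phi(t,B)]\,p_t(f(t))\,\nu_f(dt).\label{eq:rice2}
\end{align}
\end{proposition}

\begin{proof}
Extend $f|_K$ linearly across the gaps, obtaining a continuous monotone function $g$ on $[\min K,\max K]$. Take $b$ from Lemma \ref{lem:ac}. Since $\lambda(K)=0$, the signed measure $db$ vanishes on all Borel subsets of $K$. Therefore $|d(g-b)|$ and $|dg|$ agree on $K$. On $K$ we also have $g=f$ and $g-b=f-W-B(a)$. Remark \ref{rem:standard} (i) now shows that, almost surely,
\[
\nu_{f-W}(A)=\nu_{g-b}(A)=\nu_g(A)=\nu_f(A)\quad\text{for all Borel }A\subset K.
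\]
A point $t\in K$ is a zero of $B-f$ exactly when $f(t)-W(t)=B(a)$. The variable $B(a)$ has density $p_a$ and is independent of $W$. Thus, given $W$, the sum in \eqref{eq:rice1} has conditional expectation
\[
\int_\RR p_a(x)\sum_{\substack{t\in K\\ f(t)-W(t)=x}}G(t,W)\,dx
=\int_KG(t,W)\,p_a(f(t)-W(t))\,\nu_{f-W}(dt).
\]
Replacing $\nu_{f-W}$ by $\nu_f$ and taking expectations gives \eqref{eq:rice1}. For \eqref{eq:rice2}, note that $B^t$ is a function of $(t,W)$. For fixed $t$ it is a Brownian motion independent of $W(t)$, and $\EE\,p_a(f(t)-W(t))=p_t(f(t))$.
\end{proof}

\begin{proposition}\label{prop:isolated}
If $K$ is a steep piece of $f$, then almost surely $\zero(B-f)\cap K\subset\iso(B-f)$.
\end{proposition}

\begin{proof}
By symmetry assume that $\varepsilon=1$ in \eqref{eq:piece}. Fix a path satisfying Lemma \ref{lem:ac}, and consider the finite, purely atomic measure
\[
m=\sum_JM_J\big(\delta_{f(u_J)}+\delta_{f(v_J)}\big).
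\]
Let $t\in K$ and $t<s\le\max K$, and put $s'=\max(K\cap[t,s])$. Either $s'=s$, or $s'$ is the left endpoint of the gap containing $s$. Applying Lemma \ref{lem:ac} (i) to $t$ and $s'$, we get
\[
|B(s)-B(t)|\le\sum_{J:\ t\le u_J<s}M_J\le m\big([f(t),f(s)]\big).
\]
The second inequality holds because $t\le u_J<s$ implies $f(t)\le f(u_J)<f(s)$, by \eqref{eq:piece} at the point $u_J\in K$. For $\min K\le s<t$ the same reasoning, with right endpoints of gaps, gives the bound $m([f(s),f(t)])$.

A finite singular measure has derivative zero almost everywhere; see Theorem 7.14 in \cite{Rudin}. So $m([y-r,y+r])=o(r)$ as $r\downarrow0$, for all $y$ outside a Lebesgue null set. The preimage of that set under $f$ and the two extreme points of $K$ are $\nu_f$-null. Hence, for $\nu_f$-almost every $t\in K$,
\[
\lim_{s\to t}\frac{|B(s)-B(t)|}{|f(s)-f(t)|}=0.
\]
With $W$ as in Proposition \ref{prop:rice}, any such $t$ is an isolated point of the level set $\{s\ge a:f(s)-W(s)=f(t)-W(t)\}$.

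Let $G(t,W)$ be the indicator that $t$ is not isolated in this level set; it is a Borel function. We have shown that the right hand side of \eqref{eq:rice1} vanishes for this $G$. The left hand side is the expected number of zeros in $K$ which are not isolated in $\zero(B-f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:criterion} and \ref{thm:intensity}]
Almost surely $\zero(B-f)$ misses any given countable set. So Lemmas \ref{lem:necessary} and \ref{lem:pieces} and Proposition \ref{prop:isolated} give $\iso(B-f)=\zero(B-f)\cap S_f$ almost surely.

Partition $S_f$ into a countable set and countably many Borel subsets of steep pieces. Summing \eqref{eq:rice2} over the partition yields
\begin{equation}\label{eq:palm}
\EE\sum_{t\in\zero(B-f)\cap S_f}\Phi(t,B^t)=\int\EE[\Phi(t,B)]\,p_t(f(t))\,\mu_f(dt).
\end{equation}
This contains the case $k=1$ of Theorem \ref{thm:intensity}. Taking $\Phi=1$, we see that the expected number of isolated zeros is positive if and only if $\mu_f\ne0$, that is, if and only if $\lambda(f(S_f))>0$. Theorem \ref{thm:criterion} is proved.

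Formula \eqref{eq:palm} is an equality of two $\sigma$-finite measures, so it extends to universally measurable $\Phi\ge0$. For $k\ge2$ put $f^t(s)=f(t+s)-f(t)$, and apply it to
\[
\Phi(t,w)=\sum_{\substack{s_2<\dots<s_k\\ s_i\in\zero(w-f^t)\cap S_{f^t}}}G(t,t+s_2,\dots,t+s_k).
\]
The left hand side of \eqref{eq:palm} becomes the left hand side in Theorem \ref{thm:intensity}. The set $S_{f^t}$ and the measure $\mu_{f^t}$ are obtained from $S_f$ and $\mu_f$ by restricting to $(t,\infty)$ and translating by $-t$. Evaluating $\EE[\Phi(t,B)]$ by the case $k-1$ for the drift $f^t$ completes the induction.
\end{proof}

The integral $D(\omega)$ enters through the following variant of the covering argument of \cite{BT}.

\begin{lemma}\label{lem:cover}
If $K$ is sparse and $D(\omega)=\infty$, then $\HH^\omega(K)=0$.
\end{lemma}

\begin{proof}
Let $N(h)$ be the least number of intervals of length $h$ needed to cover $K$. Put $t_1=\min K$ and $t_{i+1}=\min(K\cap[t_i+h,\infty))$ for as long as this is possible. The intervals $[t_i,t_i+h)$ are disjoint, cover $K$, and lie in $K+[0,h]$. Since $\lambda(K)=0$,
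\[
hN(h)\le\lambda(K+[0,h])\le h+\sum_J\min(|J|,h).
\]
Using $\int_0^\infty\min(\ell,h)h^{-3/2}\,dh=4\sqrt\ell$, we obtain
\[
\int_0^1\frac{N(h)}{\sqrt h}\,dh\le2+4\sum_J|J|^{1/2}<\infty.
\]
As $D(\omega)=\infty$, this forces $\liminf_{h\downarrow0}N(h)\omega(h)=0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test} (i)]
By Lemmas \ref{lem:pieces} and \ref{lem:cover} we have $\HH^\omega(S_f)=0$. The sets
\[
A_k=\{t\in S_f:|f(s)-f(t)|\le k\,\omega(|s-t|)\text{ whenever }0<|s-t|\le1/k\}
\]
cover $S_f$. If $I$ is an interval with $0<|I|\le1/k$, then $f(I\cap A_k)$ has diameter at most $k\,\omega(|I|)$. Hence the outer Lebesgue measure of $f(A_k)$ is at most $k\HH^\omega(A_k)=0$. Thus $\lambda(f(S_f))=0$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Isolated zeros -- examples}\label{sec:cantor}

Let $(h_n)_{n\ge0}$ be positive numbers with $2h_{n+1}<h_n$, and put $a_n=2^n\sqrt{h_n}$. Start from a closed interval $I\subset(0,\infty)$ of length $h_0$, which is the only interval of level $0$. Each interval of level $n$ contains two intervals of level $n+1$, namely the closed subintervals of length $h_{n+1}$ which share an endpoint with it. The Cantor set $C$ consists of the points which belong to an interval of every level. For each $n$ the construction creates $2^n$ gaps of length $h_n-2h_{n+1}$.

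The Cantor function $F$ is the distribution function of the probability measure giving mass $2^{-n}$ to each interval of level $n$. It is continuous, and locally constant off $C$. An interval of length at most $h_n$ meets at most two intervals of level $n$, so
\begin{equation}\label{eq:modulus}
|F(t)-F(s)|\le2^{1-n}\quad\text{whenever }|t-s|\le h_n.
\end{equation}

In the next proof we discard values of $F$ close to dyadic rationals, an idea taken from Proposition 3.1 in \cite{ABPR}.

\begin{proposition}\label{prop:cantor}
Suppose that $\sum_na_n<\infty$, and that $f=\alpha+\beta F$ on $I$ for some $\alpha\in\RR$ and $\beta>0$. Then almost surely $\zero(B-f)\cap C\subset\iso(B-f)$, and
\[
\EE\,\#(\zero(B-f)\cap C)=\beta\int p_t(f(t))\,dF(t)\in(0,\infty).
\]
\end{proposition}

\begin{proof}
We have $\lambda(C)\le2^nh_n\to0$ and $\sum_J|J|^{1/2}\le\sum_na_n$, so $C$ is sparse. Since $\nu_f=\beta\,dF$ on $I$, the formula for the mean follows from \eqref{eq:rice2}.

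The points of $[0,1]$ within distance $\sqrt{h_{n-1}}$ of $2^{-n}\mathbb Z$ form a set of measure at most $4a_{n-1}$. By the Borel--Cantelli lemma, almost every $y\in(0,1)$ satisfies
\[
\operatorname{dist}(y,2^{-n}\mathbb Z)\ge\sqrt{h_{n-1}}\quad\text{for all large }n.
\]
Let $t\in C$ be such that $y=F(t)$ has this property. Then $t$ is interior to $I$. If $n$ is large and $h_n<|s-t|\le h_{n-1}$, an endpoint of the level $n$ interval containing $t$ lies between $s$ and $t$. The value of $F$ at that endpoint belongs to $2^{-n}\mathbb Z$, so by monotonicity
\[
|F(s)-F(t)|\ge\sqrt{h_{n-1}}\ge\sqrt{|s-t|}.
\]
Hence $t\in S_f$. It follows that $\nu_f(C\setminus S_f)=0$, and by \eqref{eq:rice2} there are almost surely no zeros in $C\setminus S_f$. The zeros in $S_f$ are isolated by Theorem \ref{thm:criterion}.
\end{proof}

To pass from positive probability to probability one we let Cantor sets accumulate at the origin, as in Remark 3.2 of \cite{ABPR}.

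\begin{proof}[Proof of Theorem \ref{thm:test} (ii)]
For $n\ge0$ let
\[
r_n=\sup\{h\in(0,1]:\omega(h)\le2^{3-n}\}>0.
\]
If $r_n>h$, then $2^n\le8/\omega(h)$. Consequently
\begin{equation}\label{eq:gaps}
\sum_n2^n\sqrt{r_n}=\int_0^1\Big(\sum_{n:\,r_n>h}2^n\Big)\frac{dh}{2\sqrt h}\le8D(\omega)<\infty.
\end{equation}
Define $h_n=\sum_{m\ge n}2^{m-n}r_m$, so that $h_n-2h_{n+1}=r_n$. Subadditivity of the square root gives
\[
a_n=2^n\sqrt{h_n}\le\sum_{m\ge n}2^{-(m-n)/2}\,2^m\sqrt{r_m},
\]
and hence $\sum_na_n<\infty$. Choose $N$ such that $h_n\le4^{-n}$ for all $n\ge N$. For these $n$ the intervals $I_n=[4^{-n},4^{-n}+h_n]$ are disjoint. Let $C_n$ be the Cantor set built on $I_n$ from the sequence $(h_{n+k})_{k\ge0}$, let $F_n$ be its Cantor function, and set
\[
f=\sum_{n\ge N}2^{-n}F_n.
\]
This function is continuous and nondecreasing, $f(0)=0$, and $f=2^{-n}(1+F_n)$ on $I_n$.

We first check the modulus of continuity. Let $s<t$ and $h=t-s$. If $h>h_N$, then $r_N<h_N\le1$ gives $\omega(h)\ge\omega(h_N)>2^{3-N}>\sup f$. Otherwise $h_{m+1}<h\le h_m$ for some $m\ge N$. Then $r_{m+1}<h\le1$, so $\omega(h)>2^{2-m}$. The intervals $I_N,\dots,I_m$ are at mutual distances at least $2\cdot4^{-m}>h$. Therefore at most one of $F_N,\dots,F_m$ varies on $[s,t]$, and by \eqref{eq:modulus} it contributes at most $2^{1-m}$ to $f(t)-f(s)$. The terms with $n>m$ contribute at most $2^{-m}$. Thus $f(t)-f(s)\le3\cdot2^{-m}<\omega(h)$.

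Next we look for zeros in $C_n$. If $B(4^{-n})>2^{-n}$ and $B(4^{-n}+h_n)<2^{1-n}$, then $B-f$ changes sign on $I_n$. By scaling, this event has probability
\[
\PP\big(B(1)>1,\ B(1+a_n^2)<2\big)\longrightarrow\rho:=\PP(1<B(1)<2)>0.
\]
The function $f$ is constant on each gap $J$ of $C_n$, so a zero in $J$ requires $|B(u_J)-f(u_J)|\le M_J$. The variable $B(u_J)$ is independent of $M_J$ and has density at most $2^n$. By \eqref{eq:osc} and \eqref{eq:gaps}, the probability of a zero in some gap of $C_n$ is at most
\[
2^{n+1}\kappa\sum_{m\ge n}2^{m-n}\sqrt{r_m}=2\kappa\sum_{m\ge n}2^m\sqrt{r_m}\longrightarrow0.
\]
Hence $\liminf_n\PP(\zero(B-f)\cap C_n\ne\emptyset)\ge\rho$. The event that infinitely many $C_n$ contain a zero therefore has probability at least $\rho$, and by Blumenthal's zero-one law it has probability one. By Proposition \ref{prop:cantor}, almost surely all these zeros are isolated.
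\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
The first claim follows from Lemmas \ref{lem:pieces} and \ref{lem:cover}. For the second, $f$ has modulus $\omega$, so $\HH^\omega(A)=0$ implies that $f(A)$ lies in a Borel set $Y$ with $\lambda(Y)=0$. Then $\mu_f(f^{-1}(Y))=0$. By Theorem \ref{thm:intensity}, almost surely $f^{-1}(Y)$, which contains $A$, contains no isolated zero.
\end{proof}

\section{On zeros in the Cantor set}\label{sec:hitting}

It remains to prove Theorem \ref{thm:cantor}. Here $C$ is built on $[1,1+h_0]$, and $\QQ$ is the measure from Remark \ref{rem:standard} (iii). For an interval $I$ of level $n$ let $H(I)$ be the event that $B-F$ has a zero in $C\cap I$. By translation invariance, $q_n=\QQ(H(I))$ depends only on $n$. It is finite, since it equals $\EE\,\lambda((F-B)(C\cap I))$.

The following lemma uses the classical device of first entrance and last exit times; compare \cite{Chung}.

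\begin{lemma}\label{lem:two}
If $I$ and $J$ are intervals of level $m$ and $I$ lies to the left of $J$, then
\[
\QQ(H(I)\cap H(J))\ge q_m^2\min_{s\in I,\,t\in J}p_{t-s}\big(F(t)-F(s)\big).
\]
\end{lemma}

\begin{proof}
On $H(I)$ let $\sigma$ be the first zero in $C\cap I$, and on $H(J)$ let $\tau$ be the last zero in $C\cap J$. Their distributions under $\QQ$ both have total mass $q_m$. Fix a time $u$ strictly between $I$ and $J$. Under $\QQ$ the distribution of $B(u)$ is Lebesgue measure. So the strong Markov property at $\sigma$ gives, for almost every $x$,
\[
\QQ(H(I)\mid B(u)=x)=\int p_{u-s}(x-F(s))\,\QQ(\sigma\in ds).
\]
After time reversal $\tau$ becomes a first hitting time, and in the same way
\[
\QQ(H(J)\mid B(u)=x)=\int p_{t-u}(F(t)-x)\,\QQ(\tau\in dt).
\]
The two events are conditionally independent given $B(u)$. Multiplying and integrating over $x$, we find
\[
\QQ(H(I)\cap H(J))=\iint p_{t-s}(F(t)-F(s))\,\QQ(\sigma\in ds)\,\QQ(\tau\in dt),
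\]
and the claim follows.
\end{proof}

We now use a recursion for reciprocals of hitting probabilities, in the spirit of Lyons' estimates for percolation on trees \cite{Lyons}.

\begin{proposition}\label{prop:hitting}
If $\PP(\zero(B-F)\cap C\ne\emptyset)>0$, then $\sum_na_n<\infty$ or $\sum_n1/a_n<\infty$.
\end{proposition}

\begin{proof}
Put $\theta_n=2^nq_n$. By the hypothesis and Remark \ref{rem:standard} (iii) we have $\theta_0>0$. Fix an interval of level $n$, and let $I'$ and $J'$ be its left and right subintervals of level $n+1$. Inclusion and exclusion gives
\[
\theta_{n+1}-\theta_n=2^n\,\QQ(H(I')\cap H(J')).
\]
Thus $(\theta_n)$ is nondecreasing, and the numbers $d_n=1/\theta_n-1/\theta_{n+1}$ are nonnegative and summable. Let $I\subset I'$ and $J\subset J'$ be intervals of some level $m\ge n+1$. Since $q_m\ge2^{-m}\theta_{n+1}$, Lemma \ref{lem:two} yields
\begin{equation}\label{eq:recursion}
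d_n\ge\frac{\theta_{n+1}-\theta_n}{\theta_{n+1}^2}\ge2^{n-2m}\min_{s\in I,\,t\in J}p_{t-s}\big(F(t)-F(s)\big).
\end{equation}
Call the level $n$ \emph{wide} if $h_n-2h_{n+1}\ge h_n/4$. We apply \eqref{eq:recursion} in two cases, writing $c$ for positive absolute constants.

\textbf{Case $a_n\ge1$:} Take $m=n+2$, let $I$ be the leftmost interval of this level in $I'$, and let $J$ be the rightmost one in $J'$. For $s\in I$ and $t\in J$ we have $h_n/2\le t-s\le h_n$ and $0\le F(t)-F(s)\le2^{-n}\le\sqrt{h_n}$. The minimum in \eqref{eq:recursion} is at least $c/\sqrt{h_n}$, so $d_n\ge c/a_n$.

\textbf{Case $a_n<1$ and $n$ wide:} Choose $m$ with $2^{-m}\le\sqrt{h_n}<2^{1-m}$. Then $m\ge n+1$. Let $I$ and $J$ be the intervals of level $m$ adjacent to the gap between $I'$ and $J'$. Now $h_n/4\le t-s\le h_n$ and $0\le F(t)-F(s)\le2^{1-m}\le2\sqrt{h_n}$. The minimum is again at least $c/\sqrt{h_n}$. Since $2^{-2m}\ge h_n/4$, we get $d_n\ge ca_n$.

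We have shown that
\begin{equation}\label{eq:twosums}
\sum_{n:\ a_n\ge1}\frac1{a_n}<\infty\qquad\text{and}\qquad\sum_{n\text{ wide}:\ a_n<1}a_n<\infty.
\end{equation}
Because $a_{n+1}<\sqrt2\,a_n$, each index $n$ with $a_n<1\le a_{n+1}$ contributes at least $1/\sqrt2$ to the first sum. There are thus finitely many such indices. Consequently either $a_n\ge1$ for all large $n$, or $a_n<1$ for all large $n$. In the first situation $\sum_n1/a_n<\infty$.

In the second situation, observe that $h_{n+1}>3h_n/8$ if $n$ is not wide, and hence $a_n\le\sqrt{2/3}\,a_{n+1}$. As $(a_n)$ is bounded, for each $n$ there is a first wide level $n'\ge n$, and $a_n\le(2/3)^{(n'-n)/2}a_{n'}$. Summing this geometric bound and using the second sum in \eqref{eq:twosums} gives $\sum_na_n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Since $S_F\subset C$, part (i) follows from Lemma \ref{lem:necessary} and Proposition \ref{prop:cantor}.

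In parts (ii) and (iii) we have $\sum_na_n=\infty$. Define a gauge by $\omega(h)=2^{-n}$ for $h_{n+1}<h\le h_n$, and $\omega(h)=1$ for $h>h_0$. By \eqref{eq:modulus} we have $|F(t)-F(s)|\le2\omega(|t-s|)$, while
\[
\int_0^{h_0}\frac{dh}{\sqrt h\,\omega(h)}=\sum_n2^{n+1}\big(\sqrt{h_n}-\sqrt{h_{n+1}}\big)\ge(2-\sqrt2)\sum_na_n=\infty.
\]
By Theorem \ref{thm:test} (i) there are almost surely no isolated zeros. Together with Proposition \ref{prop:hitting} this proves (iii).

Finally suppose that $\sum_n1/a_n<\infty$. As in \cite{ABPR} and \cite{Ruscher}, we find zeros in $C$ by the second moment method. By \eqref{eq:modulus},
\[
\iint\frac{dF(s)\,dF(t)}{\sqrt{|t-s|}}\le\sum_{n\ge0}\frac{2^{2-n}}{\sqrt{h_{n+1}}}=8\sum_{n\ge1}\frac1{a_n}<\infty.
\]
For $0<\delta\le1$ let $Y_\delta=\delta^{-1}\int\mathbf 1\{|B(t)-F(t)|\le\delta\}\,dF(t)$. Its mean is bounded below by a positive constant independent of $\delta$. For distinct $s,t\ge1$ the density of $(B(s),B(t))$ is at most $|t-s|^{-1/2}$, so $\EE Y_\delta^2$ is bounded above independently of $\delta$. By the Cauchy--Schwarz inequality,
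\[
\PP\Big(\min_{t\in C}|B(t)-F(t)|\le\delta\Big)\ge\PP(Y_\delta>0)\ge\frac{(\EE Y_\delta)^2}{\EE Y_\delta^2},
\]
and the right hand side is bounded away from zero. Letting $\delta\downarrow0$ proves (ii).
\end{proof}

\end{document}
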